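\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\mf}{\mathfrak}
\newcommand{\fa}{\mf a}\newcommand{\fc}{\mf c}\newcommand{\fd}{\mf d}
\newcommand{\ff}{\mf f}\newcommand{\fg}{\mf g}\newcommand{\fh}{\mf h}
\newcommand{\fk}{\mf k}\newcommand{\fl}{\mf l}\newcommand{\fm}{\mf m}
\newcommand{\fp}{\mf p}\newcommand{\fq}{\mf q}\newcommand{\fr}{\mf r}
\newcommand{\fs}{\mf s}\newcommand{\ft}{\mf t}\newcommand{\fz}{\mf z}
\newcommand{\gl}{\mf{gl}}\newcommand{\so}{\mf{so}}\newcommand{\spin}{\mf{spin}}
\renewcommand{\sl}{\mf{sl}}\renewcommand{\sp}{\mf{sp}}
\newcommand{\CC}{\mathbb C}\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbf A}\newcommand{\bC}{\mathbf C}\newcommand{\bO}{\mathbf O}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cork}{cork}\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
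\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of hyperspherical varieties]{Classification of coisotropic Whittaker inductions and hyperspherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. Hyperspherical $G$-varieties are the objects of relative Langlands duality. By a theorem of Ben-Zvi, Sakellaridis and Venkatesh, each of them is the Whittaker induction of a symplectic representation of a reductive subgroup. In this paper we determine, for arbitrary $G$ and up to coverings and central tori, all such Whittaker inductions whose generic orbits are coisotropic.
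\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\CC$. A Hamiltonian $G$-variety $M$ is \emph{coisotropic} if its generic orbits are coisotropic or, equivalently, if $\CC(M)^G$ is Poisson commutative. Given a reductive subgroup $H\subseteq G$, a homomorphism $SL_2\to G$ centralizing $H$, and a symplectic $H$-module $S$, Whittaker induction produces a smooth affine Hamiltonian $G$-variety. In this article we decide when it is coisotropic (Theorems~\ref{tori} and~\ref{main}, Tables~\ref{T1}--\ref{T3}).

The question comes from the work of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}. They conjecture that periods of automorphic forms and $L$-functions are attached to \emph{hyperspherical} varieties, and are exchanged by a duality between such varieties for $G$ and for its dual group. They prove that the hyperspherical varieties are the coisotropic Whittaker inductions with connected generic stabilizer. A classification for general $G$ has been missing; see \cite[\S1]{TWZ}.

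Several parts of it are known. The case $H=G$ is that of multiplicity free symplectic representations, which were classified by Knop \cite{Kn2} and Losev \cite{Lo}. The cotangent bundles are those of smooth affine spherical varieties. These were classified by Knop and Van Steirteghem \cite{KVS}, building on the homogeneous case \cite{Kr,Br,Mi} and the linear case \cite{Kac,BR,Le}. Finkelberg and Ukraintsev \cite{FU} treat equivariant Slodowy slices, and Gan and Wang \cite{GW} restrict the nilpotent orbits that can occur in orthogonal and symplectic groups. Mao, Wan and Zhang \cite{MWZ} list the strongly tempered cases as expected duals of the representations in \cite{Kn2}. The closest work is that of Tang, Wan and Zhang \cite{TWZ}, who treat anomaly-free hyperspherical varieties for \emph{simple} $G$.

We make no assumption on $G$, on the nilpotent orbit, or on $S$. Since $G$ may have arbitrarily many simple factors, the answer is given as a list of initial cases and six substitution rules. Apart from the known representations and spherical pairs, the initial cases fill one table, with two additions.

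The classification is stated for semisimple Lie algebras, and Theorem~\ref{tori} says which centres are allowed. Connectedness of the generic stabilizer and vanishing of the anomaly concern the global form of the groups. We neither impose nor tabulate them. Thus our list contains all hyperspherical varieties, together with their analogues with disconnected generic stabilizer. We have not tried to remove repetitions from it.

The starting point of the proof is a formula for the corank in terms of the generic stabilizer of a single linear representation. It allows us to exchange a part of the data for another part with the same stabilizer, and it recovers the coisotropy criterion of \cite[\S3.6]{BZSV}. From \cite{KVS} we use the tables of principal subalgebras, the classification of spherical triples, and the technique of analysing one base component at a time. Our rules (R1) and (R2) are symplectic versions of two reduction steps of that paper.

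\subsection*{Notation}
All Lie algebras are algebraic and defined over $\CC$. We write $\fa'=[\fa,\fa]$, and $\ind\fa$ for the minimal dimension of a stabilizer in $\fa^*$. The Lie algebra of an $r$-dimensional torus is $\ft^r$.

The standard modules of $\sp_{2k}$ and $\so_p$ are $U_k$ and $P_p$; we also view $P_7$ as a $G_2$-module. A spin or half-spin module of $\so_n$ is $\Delta_n$, and $\Lambda=\bigwedge^3_0U_3$. For a module $W$, put $T(W)=W\oplus W^*$. The stabilizer in $\sp_{2k}$ of a nonzero vector of $U_k$ is denoted by $\sp_{2k-1}$; its index is $k$. A classical Lie algebra with subscript $\le0$ is zero.

\section{Coisotropic quadruples}

A \emph{datum} $\cD=(G,H,e,S)$ consists of an $\sl_2$-triple $(e,h,f)$ in $\fg$, possibly zero, a reductive subgroup $H$ centralizing the triple, and a symplectic $H$-module $S$. Let $\fq$ be the centralizer of the triple, and let $\fl$ and $N$ be the eigenspaces of $\operatorname{ad}h$ for the eigenvalues $0$ and $1$. Then $N$ is a symplectic $\fq$-module, and the centralizer of $e$ satisfies
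\begin{equation}\label{ge}
\fg^e\cong\fl\oplus N\quad\text{as a $\fq$-module.}
\end{equation}

\begin{theorem}[{\cite[\S3.4 and Theorem 3.6.1]{BZSV}}]
The Whittaker induction $M_\cD$ of a datum is a Hamiltonian $G$-variety which, as a $G$-variety, is isomorphic to $G\times^H(S\oplus\fg^e/\fh)$. Every hyperspherical $G$-variety is of this form.
\end{theorem}

The \emph{corank} of an irreducible Hamiltonian $G$-variety $M$ is the rank of the symplectic form on $(\fg x)^\perp$, for generic $x\in M$. It vanishes exactly when $M$ is coisotropic.

\begin{lemma}\label{corank}
For generic $x\in M$ we have $\cork M=\codim Gx+\ind\fg_x-\rk\fg$. Moreover, $\fg_x$ is the direct sum of an abelian ideal and an ideal contained in $\fg'$.
\end{lemma}

\begin{proof}
Identify $\fg^*$ with $\fg$. Let $\mu$ be the moment map and $\xi=\mu(x)$. Since $(\fg x)^\perp=\ker d\mu_x$, the radical of the form on this space is $\fg_\xi x$. Hence
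\[
\cork M=\codim Gx-\dim\fg_\xi/\fg_x .
\]
There are finitely many Jordan classes in $\fg$. So $\overline{\mu(M)}$ is the closure of $G(A+\nu)$, where $A$ is a subvariety of the centre $\fz(\fm)$ of a Levi subalgebra $\fm$, the points of $A$ have centralizer $\fm$, and $\nu\in\fm'$ is nilpotent. We may take $\xi\in A+\nu$.

By generic smoothness, the image of $d\mu_x$ is $[\fg,\xi]+\fa$ for a subspace $\fa\subseteq\fz(\fm)$. This image is also $\fg_x^\perp$. Therefore
\[
\fg_\xi=\fm'_\nu\oplus\fz(\fm),\qquad \fg_x=\fm'_\nu\oplus(\fz(\fm)\cap\fa^\perp).
\]
This proves the second assertion and gives $\dim\fg_\xi/\fg_x=\ind\fg_\xi-\ind\fg_x$. Finally, $\ind\fg_\xi=\rk\fg$ for every $\xi$. This is Elashvili's conjecture, proved in \cite{Ya,dG}; see also \cite{CM}.
\end{proof}

For an $\fa$-module $V$, put $i(\fa,V)=\codim_V\fa v+\ind\fa_v$, where $v$ is generic. (By Ra\"\i s \cite{Ra}, this is the index of $\fa\ltimes V^*$.) The definition gives
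\begin{equation}\label{stages}
i(\fa,V_1\oplus V_2)=\codim_{V_1}\fa v_1+i(\fa_{v_1},V_2)\qquad(v_1\in V_1\text{ generic}).
\end{equation}
By Lemma~\ref{corank},
\begin{equation}\label{formula}
\cork M_\cD=i(\fh,S\oplus\fg^e/\fh)-\rk\fg .
\end{equation}
The right-hand side involves only Lie algebras. We use it to define the corank of $(\fg,\fh,e,S)$ whether or not $S$ integrates to a subgroup of $G$.

\begin{defn}
\begin{enumerate}
\item A \emph{quadruple} $D=(\fg,\fh,e,S)$ is such a collection with $\fg$ and $\fh$ semisimple, together with an orthogonal decomposition of $S$ into \emph{summands}. Each summand is either irreducible or of the form $T(W)$ with $W$ irreducible.
\item Let $\fs$ be a Cartan subalgebra of the centralizer of $\fh$ in $\fq$. Let $\fz$ have one factor $\ft^1$ for each summand $T(W)$, acting by scalars on $W$. Put
\[
\ft_D=\fs\oplus\fz,\qquad V_D=S\oplus\fg^e/\fh,
\]
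where $\fs$ acts trivially on $S$. The \emph{corank} of $D$ is
\[
\cork D=i(\fh+\ft_D,V_D)-\rk\fg-\dim\ft_D .
\]
We call $D$ \emph{coisotropic} if $\cork D=0$.
\item A nonzero quadruple is \emph{primitive} if it is not a direct sum of two nonzero quadruples.
\end{enumerate}
\end{defn}

Thus $\cork D$ is the corank of $(\fg+\ft_D,\fh+\ft_D,e,S)$, with $\fs$ embedded diagonally. If $W$ is symplectic, we distinguish the single summand $T(W)$ from the two summands $W\oplus W$. Only the former contributes to $\fz$. We omit $e$ from the notation when it is zero.

A datum $\cD$ gives a quadruple $D$ on passing to derived Lie algebras. We can choose $\fs$ and the summands so that the centre of $\operatorname{Lie}H$ acts through a subalgebra $\fd\subseteq\ft_D$. Let $\fc$ be the projection to $\ft_D$ of the generic stabilizer of $\fh+\ft_D$ on $V_D$.

\begin{theorem}\label{tori}
The variety $M_\cD$ is coisotropic if and only if $D$ is coisotropic and $\fc+\fd=\ft_D$. Every coisotropic quadruple comes from a coisotropic variety $M_\cD$.
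\end{theorem}

\begin{proof}
In \eqref{formula}, the contributions of the centre of $G$, and of the central elements of $\operatorname{Lie}H$ which act trivially, cancel. So
\[
\cork M_\cD=i(\fh+\fd,V_D)-\rk\fg-\dim\fd .
\]
Put $u=\dim\ft_D/\fd$ and $t=\dim\fc/(\fc\cap\fd)$. When $\ft_D$ is replaced by $\fd$, the dimension of the generic stabilizer drops by $t$. So does its index, by the second assertion of Lemma~\ref{corank}. The codimension of the generic orbit grows by $u-t$. Hence
\[
\cork M_\cD=\cork D+2(u-t)=\cork D+2\dim\ft_D/(\fc+\fd).
\]
Both terms are nonnegative, which proves the first assertion. The second is proved at the end of Section~\ref{nilp}.
\end{proof}

\section{Substitution rules}

A \emph{block} of $D$ is a simple ideal of $\fg$ together with the projections of $\fh$ and $e$ to it. We abbreviate
\[
\bO_n=(\so_{n+1},\so_n),\qquad \bA_m=(\sl_{2m},\sp_{2m}),\qquad \bC_{m,n}=(\sp_{2m+2n},\sp_{2m}+\sp_{2n}).
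\]
Note that $\bO_4=\bC_{1,1}$, $\bO_5=\bA_2$ and $\bO_6=(\so_7,\sl_4)$. Let $B=(\fg_0,\fk)$ be a pair, and let $X$ be a symplectic module for $\fk+\ff$ on which the semisimple algebra $\ff$ acts faithfully. We write $[B,X]$ for the quadruple $(\fg_0+\ff,\fk+\ff,X)$.

Let $D_0=(\fg_0,\fh_0,e_0,S_0)$ be a quadruple with a \emph{marked} ideal of $\fh_0$. We say that $D_0$ \emph{occurs} in $D$ if
\[
\fg=\fg_0\oplus\tilde\fg,\qquad e=e_0+\tilde e,\qquad S=S_0\oplus\tilde S,
\]
compatibly with the summands, and the following hold.
\begin{itemize}
\item The projection of $\fh$ to $\fg_0$ is $\fh_0$. Thus $\fh=\fh_0\oplus\tilde\fh$ with $\tilde\fh=\fh\cap\tilde\fg$.
\item The ideal $\tilde\fh$ acts trivially on $S_0$.
\item The unmarked simple ideals of $\fh_0$ project trivially to $\tilde\fg$ and act trivially on $\tilde S$.
\end{itemize}
If $D_1$ has the same marked ideal, the rule $D_0\Rightarrow D_1$ replaces an occurrence of $D_0$ by $D_1$. It keeps the maps from the marked ideal to $\tilde\fg$ and $\sp(\tilde S)$.

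\begin{itemize}
\item[(R1)] Let $\fk+\ft^1$ be a Levi factor of a parabolic subalgebra of a simple algebra $\fg_0$, with abelian nilradical $W$. The rule is $(\fk,\fk,T(W))\Rightarrow(\fg_0,\fk,0)$, with $\fk$ marked. We call the new block \emph{Hermitian}.

\item[(R2)] $(\sl_2,\sl_2,0)\Rightarrow[\bC_{m,1},0]$, for $m\ge2$.

\item[(R3)] $(\sl_2,\sl_2,U_1)\Rightarrow[\bC_{m,1},U_m]$, for $m\ge2$.

\item[(R4)] $(\sl_2,\sl_2,T(U_1))\Rightarrow D_1$, where $D_1$ is one of
\begin{gather*}
(\sl_2+\sl_2,\sl_2,0),\quad [\bO_6,T(\CC^4\otimes U_1)],\quad[\bO_7,\Delta_7\otimes U_1],\quad[\bO_8,\Delta_8\otimes U_1],\\
[\bC_{m,1},T(U_m)]\ (m\ge2),\quad[\bC_{2,1},P_5\otimes U_1'],\quad[\bC_{3,1},\Lambda].
\end{gather*}

\item[(R5)] Suppose $D$ has a block $(\sl_2,\sl_2)$, and let $\fa$ be the simple ideal of $\fh$ projecting onto it. Replace the block by $\bC_{1,1}$ and $\fa$ by two copies of itself. Assign each other block and each summand which involves $\fa$ to one of the two copies.

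\item[(R6)] For each line of Tables~\ref{T2} and~\ref{T3}, the rule $(\fl',\fk,N)\Rightarrow(\fg_0,\fk,e,0)$, with $\fk$ marked.
\end{itemize}
In (R2)--(R4) the marked ideal is $\sl_2$. Whenever $\bC_{m,1}$ appears, it is the ideal $\sl_2$ of that pair. The module $U_1'$ in (R4) belongs to a second, unmarked copy of $\sl_2$.

\section{The classification}

\begin{theorem}\label{main}
A quadruple is coisotropic if and only if it can be obtained, by finitely many applications of \textup{(R1)--(R6)}, from a direct sum of quadruples of the following kinds:
\begin{enumerate}
\item[(a)] $(\fh,\fh,S)$, where $(\fh+\fz,S)$ is a saturated multiplicity free symplectic representation, or $(\fh,S)=(\sp_{2m},U_m\oplus U_m)$;
\item[(b)] $(\fg,\fh,0)$, where $\fh+\fs$ is spherical in $\fg$;
\item[(c)] the entries of Table~\textup{\ref{T1}};
\item[(d)] $(\fg,0,e,0)$ with $\fg$ simple and $e$ regular, and $(F_4,\sl_4,\tilde A_1,0)$.
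\end{enumerate}
\end{theorem}

In (a), saturated means that $\fz$ is a Cartan subalgebra of $\sp(S)^\fh$. These representations are listed in \cite{Kn2}. The pairs in (b) are those of Kr\"amer, Brion and Mikityuk; they are listed in \cite[Tables 4 and 5]{KVS}.

\begin{example}
Two applications of (R4) turn $(\sl_2,\sl_2,T(U_1)\oplus T(U_1))$ into the triple product $(\sl_2^3,\sl_2,0)$. Then (R6) gives the Ginzburg--Rallis model $(\sl_6,\sl_2,3^2,0)$.

Two applications of (R6) to line 24 of Table~\ref{T1} give, for odd $k\ge3$,
\[
(\so_{k+8}+\so_8,\ \so_8+\sp_4,\ (k1^8,\,2^4),\ \Delta_8\otimes U_2).
\]
\end{example}

We call a quadruple \emph{reduced} if it is not the result of applying a rule. Every rule increases $\dim\fg$, so every quadruple comes from a reduced one. We shall show that the rules preserve the corank, that (a)--(d) are coisotropic, and that (a)--(d) include all reduced primitive coisotropic quadruples.

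\section{Tools}

\subsection{Coisotropic modules}
For a reductive algebra $\fa$ and a symplectic $\fa$-module $X$ with generic stabilizer $\fr$, Lemma~\ref{corank} gives
\begin{equation}\label{count}
\cork(\fa,X)=\dim X-\dim\fa-\rk\fa+\dim\fr+\ind\fr .
\end{equation}
A cotangent bundle is coisotropic if and only if its base is spherical \cite[Satz 7.1]{Kn1}. In particular, $T(W)$ is coisotropic if and only if $W$ is a spherical module.

By \cite{Kn2,Lo}, every faithful irreducible coisotropic module is, up to automorphisms, among the following:
\begin{equation}\label{irred}
\begin{gathered}
U_k,\quad P_p\otimes U_k\ (p\ge3),\quad \Delta_7\otimes U_k,\quad \Delta_9\otimes U_1,\quad (G_2+\sp_{2k},P_7\otimes U_k)\ (k\le2),\\
\Delta_{11},\quad\Delta_{12},\quad\Delta_{13},\quad S^3U_1,\quad \Lambda,\quad{\textstyle\bigwedge^3}\CC^6,\quad (E_7,\CC^{56}).
\end{gathered}
\end{equation}

\begin{lemma}\label{tests}
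Let $X$ be a coisotropic module for a reductive algebra $\fa$.
\begin{enumerate}
\item[(a)] Every symplectic submodule of $X$ is coisotropic. Also, $X$ is coisotropic for every reductive subalgebra of $\sp(X)$ containing the image of $\fa$.
\item[(b)] $\dim X\le\dim\fa+\rk\fa$.
\item[(c)] The centralizer of $\fa$ in $\sp(X)$ is abelian.
\item[(d)] No simple ideal of $\fa$ acts nontrivially on three mutually orthogonal symplectic submodules.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the new fields of invariants are Poisson subfields of the old one. Part (b) follows from \eqref{count}. The centralizer in (c) is the Lie algebra of quadratic invariants.

For (d), let $\mu_1,\mu_2,\mu_3$ be the moment maps of the three submodules for the simple ideal. The image of each spans that ideal. The invariants $(\mu_1,\mu_2)$ and $(\mu_2,\mu_3)$ have the Poisson bracket $\pm(\mu_2,[\mu_1,\mu_3])$, which is therefore not zero.
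\end{proof}

\begin{lemma}\label{step}
Let $X,Y$ be symplectic modules for a reductive algebra $\fa$, and let $\fr$ be the generic stabilizer on $X$. Suppose that $\fr$ is also the generic stabilizer of a reductive subalgebra $\hat\fr\subseteq\fa$ on a coisotropic $\hat\fr$-module $R$. Then
\[
\cork(\fa,X\oplus Y)=\cork(\fa,X)+\cork(\hat\fr,R\oplus Y).
\]
\end{lemma}

\begin{proof}
By \eqref{stages}, both $\cork(\fa,X\oplus Y)-\cork(\fa,X)$ and $\cork(\hat\fr,R\oplus Y)-\cork(\hat\fr,R)$ are equal to $i(\fr,Y)-\ind\fr$.
\end{proof}

If $\fr$ is reductive, we take $\hat\fr=\fr$ and $R=0$. In all our other applications, the nonreductive factors of $\fr$ are of the form $\sp_{2k-1}$. We replace each of them by $\sp_{2k}$ and put a copy of $U_k$ into $R$.

Suppose that $\fa\subseteq\fh+\fz$ and that $X,Y$ are modules for $\fh+\fz$. A simple ideal of $\fh$ is called \emph{rigid} for $X$ if the centralizer of $\hat\fr$ in it is not abelian. Lemmas~\ref{step} and~\ref{tests}(a),(c) give:

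\begin{cor}\label{rigid}
If $X\oplus Y$ is coisotropic for $\fa$, then every ideal which is rigid for $X$ acts trivially on $Y$.
\end{cor}

\subsection{The criterion}
The next statement is the criterion of \cite[\S3.6]{BZSV}; see also \cite[Proposition 1.2]{TWZ}. Here $\fg$ and $\fh$ are allowed to be reductive.

\begin{theorem}\label{crit}
Let $\fp$ be the generic stabilizer of $\fh$ on $\fl/\fh$. Then $(\fg,\fh,e,S)$ has nonnegative corank. The corank is zero if and only if $\fh$ is spherical in $\fl$ and $S\oplus N$ is coisotropic for $\fp$.
\end{theorem}

\begin{proof}
The module $\fl/\fh$ is orthogonal, so $\fp$ is reductive. By \eqref{ge}, \eqref{stages} and the equality $\rk\fl=\rk\fg$, the corank is
\[
\bigl(i(\fh,\fl/\fh)-\rk\fl\bigr)+\bigl(i(\fp,S\oplus N)-\rk\fp\bigr)=\cork T^*(L/H)+\cork(\fp,S\oplus N).\qedhere
\]
\end{proof}

\begin{cor}\label{mono}
If $(\fg,\fh,e,S)$ has corank zero, then so does $(\fg,\fm,e,0)$ for every reductive $\fm$ with $\fh\subseteq\fm\subseteq\fq$.
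\end{cor}

\begin{proof}
The algebra $\fm$ is spherical in $\fl$, and its generic stabilizer on $\fl/\fm$ contains a conjugate of $\fp$. Apply Lemma~\ref{tests}(a).
\end{proof}

The corank is additive in direct sums, so a direct sum is coisotropic if and only if each term is. Theorem~\ref{crit} also shows that the quadruples (a), (b) and (d) of Theorem~\ref{main} are coisotropic. Indeed, $U_m\oplus U_m\cong T(U_m)$, and $U_m$ is spherical for $\sp_{2m}$. For regular $e$, the algebra $\fl$ is abelian and $N=0$. For the orbit $\tilde A_1$ of $F_4$ we have $(\fl',\fq)=\bO_6$, $\fp=\sp_4$ and $N|_\fp=U_2\oplus U_2$.

\subsection{Invariance under the rules}
The following proof uses the stabilizers in Table~\ref{T1}. They are computed independently in Section~\ref{elem}.

\begin{prop}\label{rules}
The rules \textup{(R1)--(R6)} preserve the corank.
\end{prop}

\begin{proof}
Let $D_0$ occur in $D$. Then $\ft_D=\ft_{D_0}\oplus\tilde\ft$ and $V_D=V_{D_0}\oplus\tilde V$, where $\tilde V=\tilde S\oplus\tilde\fg^{\tilde e}/\tilde\fh$. The algebra $\fh_0+\ft_{D_0}$ acts on $\tilde V$ through the marked ideal. Let $\bar\fr$ be the image in this ideal of the generic stabilizer on $V_{D_0}$. Assume that the kernel of this projection is a direct factor of the stabilizer. Then \eqref{stages} gives
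\[
\cork D=\cork D_0+i(\bar\fr+\tilde\fh+\tilde\ft,\tilde V)-\ind\bar\fr-\rk\tilde\fg-\dim\tilde\ft .
\]
So only $\cork D_0$ and $\bar\fr$ matter.

In (R2), (R3) and (R4) both sides are coisotropic and the kernels are direct factors. On both sides, $\bar\fr$ is $\sl_2$, $\sp_1$ and $\ft^1$, respectively. The same argument applies to the line $2^21^{2a}$ of type $\sp$ in Table~\ref{T2}. There $\fs=\so_2$ has trivial generic stabilizer on $\sl_2/\so_2$, so both sides are coisotropic with stabilizer $\sp_{2a-2}$.

In (R1) and the remaining cases of (R6), the modules $V_{D_0}$ and $V_{D_1}$ differ by a trivial module whose dimension is the difference of the ranks. For (R1) this follows from $\fg_0/\fk=T(W)\oplus\CC$, and for (R6) from \eqref{ge}. The tori $\ft_{D_0}$ and $\ft_{D_1}$ have the same dimension, $0$ or $1$, and act in the same way. Indeed, if $\fs\ne0$ in one of these lines of the tables, then either $N=0$, or $\fs$ is central in $\fl$ and acts by nonzero scalars on $W$, where $N=T(W)$.

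Finally, $\sl_2+\sl_2$ has generic orbits of codimension one on $\sp_4/(\sl_2+\sl_2)$, with the diagonal as stabilizer. So (R5) follows from \eqref{stages}.
\end{proof}

\section{The base components}

Until Section~\ref{nilp} we assume $e=0$. The indecomposable direct summands of the pair $(\fg,\fh)$ are the \emph{base components} of $D$. Those of the form $(\fk,\fk)$ are \emph{trivial}.

From now on $\fp$ denotes the image in $\fh$ of the generic stabilizer of $\fh+\fs$ on $\fg/\fh$. This is the \emph{principal subalgebra} of \cite{KVS}. By Theorem~\ref{crit}, $D$ is coisotropic if and only if $\fh+\fs$ is spherical and $S$ is coisotropic for $\fp+\fz$.

\begin{prop}\label{base}
Let $D$ be coisotropic. A nontrivial base component which has no Hermitian block and acts nontrivially on $S$ is one of the following.
\[
\begin{array}{l|l}
\text{pair}&\fp\\\hline
\bO_n,\ n\ge6&\so_{n-1}\\
\bA_m,\ m\ge2&\sl_2^m\\
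\bC_{m,n},\ m,n\ge1&\sp_{2|m-n|}+\sl_2^{\min(m,n)}\\
(\so_7,G_2),\ (\so_9,\spin_7)&\sl_3\\
(G_2,\sl_3)&\sl_2\\
(F_4,\so_9)&\spin_7\\
(\fk+\fk,\fk),\ \fk\text{ simple}&\text{a Cartan subalgebra}\\
(\sp_{2m+2}+\sp_{2n+2},\ \sp_{2m}+\sl_2+\sp_{2n}),\ m\ge1,\ n\ge0&\sp_{2m-2}+\ft^1+\sp_{2n-2}
\end{array}
\]
\end{prop}

\begin{proof}
We go through the other entries of \cite[Tables 4 and 5]{KVS}. The pair $(E_6,F_4)$ is excluded because $F_4$ appears neither in \eqref{irred} nor among the spherical modules. In every other case, $\fp$ has a nonabelian centralizer in each simple ideal of $\fh$, so Lemma~\ref{tests}(c) applies. This is clear when $\fp=0$. The remaining cases are as follows.
\begin{itemize}
\item For $(\sl_{2n+1},\sp_{2n})$, $n\ge2$, we have $\fp=\ft^1$, with centralizer $\gl_n$.
\item For $(\so_{m+n},\so_m+\so_n)$, $m>n\ge3$, we have $\fp=\so_{m-n}\subseteq\so_m$.
\item For $(\so_8,G_2)$ and $(\so_{10},\spin_7)$, $\fp$ is a long root subalgebra $\sl_2$.
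\item For $(E_6,\sl_6+\sl_2)$, $(E_7,\so_{12}+\sl_2)$ and $(E_8,E_7+\sl_2)$, $\fp$ lies in the first ideal and commutes there with $\sl_2^3$.
\item For $(\sp_{2n+2},\sp_{2n})$ and the other pairs with $\fg$ not simple, each simple ideal of $\fh$ is some $\sp_{2j}$, and $\fp$ projects into $\sp_{2j-2}$.\qedhere
\end{itemize}
\end{proof}

The pairs in the last line will be called \emph{chains}. The other pairs in the list, except $(\sl_2+\sl_2,\sl_2)$, will be called \emph{basic}.

For $\bA_m$ and $\bC_{m,n}$, the image of $\fp$ in $\sp_{2m}$ has the form $\sp_{2m_1}+\dots+\sp_{2m_b}$ with $\sum m_i=m$. Here $b=m$ for $\bA_m$, and $b=\min(m,n+1)$ for $\bC_{m,n}$. In the latter case, the factors of $\sl_2^{\min(m,n)}$ are embedded diagonally in $\sp_{2m}+\sp_{2n}$.

\section{Elementary extensions}\label{elem}

An \emph{elementary extension} is a quadruple $[B,X]$ where $B=(\fg_0,\fk)$ is basic, $X$ is a single summand, and the image of $\fk$ in $\sp(X)$ is neither $0$ nor $\sl_2$.

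\begin{prop}\label{ext}
The coisotropic elementary extensions are lines \textup{1--18} of Table~\textup{\ref{T1}}. Lines \textup{19--24} are coisotropic as well. In each line, $\fr$ is the generic stabilizer of $\fp+\ff+\fz$, and every simple ideal of $\fk+\ff$ not named in the last column is rigid.
\end{prop}

The proof occupies this section. We compute stabilizers one submodule at a time, using Lemma~\ref{step}. We use the standard generic stabilizers tabulated in \cite{Kn2}, in particular the following.
\begin{itemize}
\item[(S1)] On $P_p\otimes U_k$ it is $\ft^r+\so_{p-2k}+\sp_{2k-p}$. Here $r=\min(k,\lfloor p/2\rfloor)$, and $\ft^r$ is embedded diagonally.
\item[(S2)] For $\sp_{2k}+\ft^1$ on $T(U_k)$, it projects isomorphically onto $\ft^1+\sp_{2k-2}\subseteq\sp_{2k}$.
\item[(S3)] On $\Delta_7\otimes U_k$ it is $\gl_3$ for $k=1$, $\ft^2$ for $k=2$, and $\sp_{2k-8}$ for $k\ge3$. The first two project onto a Cartan subalgebra of $\sp_{2k}$. Under $\gl_3$ we have $\Delta_7=T(\CC^3\oplus\CC)$, with a nontrivial character on $\CC$. Under $\ft^2$, each weight of $\Delta_7$ has multiplicity two.
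\end{itemize}
Once $\fr$ is known, coisotropy follows from \eqref{count}.

\subsection{$X=T(W)$}
The extension is coisotropic exactly when $(\fg_0+\ff,\fk+\ff,W)$ is a spherical triple in the sense of \cite{KVS}. Tables 2 and 3 of that paper give lines 2, 3, 4, 9, 15 and 17. They also show that line 19 is coisotropic.

In lines 2 and 3, $W$ restricts to $U_2\otimes\CC^k$. In line 4 it restricts to $\CC^4\oplus(\CC^4)^*$, $\Delta_7$ and $\Delta_9$, respectively. This gives the stabilizers shown. For $k=2$ in line 3, $\fr=\ft^1$ has the weights $1,1,-1,-1$ on $\CC^4$ and $1,-1$ on $\CC^2$. In line 9, (S2) shows that $\ft^1$ has the weight $1$ in each $U_{m_i}$. Its centralizer therefore contains $\gl_2$ in $\sp_{2m}$, and also in $\sp_{2n}$ if $n\ge2$. In lines 15, 17 and 19 we get $\fr=0$ from \eqref{count}.

In the remaining cases $X$ is irreducible. By Lemma~\ref{tests}(a) it appears in \eqref{irred}.

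\subsection{$B=\bO_n$, $n\ge6$}
For $X=P_n\otimes U_k$, the algebra $\fr$ is the stabilizer of a generic vector of $P_n$ in the algebra (S1). This gives line 1. The computation is also valid for $n=4,5$.

The module $\Delta_7\otimes U_k$ restricts to $T(\CC^4\otimes U_k)$, with no torus acting. For $k\ge2$ the module $\CC^4\otimes U_k$ has a Pfaffian invariant, so it is not spherical. For $k=1$ it is spherical. Then $\fr=\sl_2+\ft^1$, where $\ft^1$ has the weights $1,-1,0,0$ on $\CC^4$ and $1,-1$ on $U_1$.

The module $\Delta_8\otimes U_k$ restricts to $\Delta_7\otimes U_k$, and (S3) applies.

The module $\Delta_9\otimes U_1$ restricts to $(\Delta_8^+\oplus\Delta_8^-)\otimes U_1$. The first part has the stabilizer $\sl_4+\ft^1$. Under it, the second part is $T(\CC^4\oplus\CC^4)$, with $\ft^1$-weights $3$ and $-1$ on the two copies. The weights differ, so $\CC^4\oplus\CC^4$ is spherical, and $\fr=\sl_2\subseteq\sl_4$.

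The modules $\Delta_{11},\Delta_{12},\Delta_{13}$ restrict to the coisotropic modules $T(\Delta_{10})$, $\Delta_{11}$ and $\Delta_{12}^+\oplus\Delta_{12}^-$. Their stabilizers are $\sl_4$, $\sl_5$ and $\sl_2^2$.

This completes lines 5--7. In lines 1--7 the fixed space of $\hat\fr$ in $P_n$ has dimension at least three, unless $\so_n$ is named in the last column. This gives the rigidity of $\so_n$.

\subsection{$B=\bA_m$ or $\bC_{m,n}$, with $\fk$ acting through $\sp_{2m}$, $m\ge2$}
The module $U_m$ restricts to $\bigoplus U_{m_i}$, which gives line 8.

Let $X=U_m\otimes P$ with $P$ a nontrivial orthogonal module. Lemma~\ref{tests}(d) forces $b=2$. So $m=2$ or $B=\bC_{m,1}$, and $X$ restricts to $(U_1\oplus U_{m-1})\otimes P$.

First let $P=P_p$. Applying (S1) to $U_1\otimes P_p$, and then (S2) to $T(U_{m-1})$, leaves
\[
T(P_{p-2})\oplus(U_{m-2}\otimes P_{p-2})\quad\text{under}\quad\ft^1+\so_{p-2}+\sp_{2m-4}.
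\]
This is coisotropic if $m=2$ or $p\le4$, with the stabilizers of lines 10 and 11. Otherwise the stabilizer of $T(P_{p-2})$ is $\so_{p-4}+\sp_{2m-4}$. Under it, $U_{m-2}\otimes P_{p-2}$ has three orthogonal parts, contrary to Lemma~\ref{tests}(d).

By Lemma~\ref{tests}(a), the cases $P=\Delta_7$ and $P=(G_2,P_7)$ now require $m=2$. The second fails because $28>24$. In the first, (S3) and (S2) leave $T(\CC^3\oplus\CC^3)$ under $\sl_3+\ft^1$, with different weights on the two copies. This is coisotropic with stabilizer $0$, and completes line 10.

For $m=2$, the module $P_5\otimes U_k$ restricts as in line 1, which gives line 12.

For $m=3$, the module $\Lambda$ fails if $b=3$, because $14>12$. For $\bC_{3,1}$ it restricts to $(P_5\otimes U_1)\oplus U_2$. The first part has the stabilizer $\gl_2$, under which $U_2=T(\CC^2)$. Thus $\fr=\ft^1$, with the weights $\pm1,0,0$ on $U_2$ and $\pm1$ on $U_1$. This is line 13.

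The ideal $\sp_{2m}$ is rigid in lines 10 and 11. Consequently, for the present pairs $B$,
\begin{equation}\label{dagger}
(U_m\otimes P_p)\oplus U_m\ \text{ is not coisotropic for }\fp+\so_p\qquad(p\ge3).
\end{equation}

\subsection{$B=\bC_{m,n}$, with both ideals acting}
If $m,n\ge2$, we may assume $n=2$ and $X=U_m\otimes P_5$. As $\fp$ fixes a nonisotropic vector of $P_5$, this is excluded by \eqref{dagger}.

If $m\ge2$ and $n=1$, then $X$ is $U_m\otimes P_3$, $U_m\otimes P_4$ or $P_5\otimes U_1$. In the first two cases the restrictions are
\[
(U_{m-1}\otimes S^2U_1)\oplus S^3U_1\oplus U_1\quad\text{and}\quad\bigl((U_{m-1}\otimes U_1)\oplus S^2U_1\oplus\CC\bigr)\otimes U_1'.
\]
Both contradict Lemma~\ref{tests}(d). The third case fails because $10>8$.

If $m=n=1$, then $U_1\otimes P_3$ fails because $6>4$, and $P_4\otimes U_k$ is in line 1.

\subsection{The four sporadic pairs}
The algebra $\sl_3$ does not appear in \eqref{irred}, so $(G_2,\sl_3)$ gives nothing more.

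For $(\so_7,G_2)$ and $(\so_9,\spin_7)$, the module $P_7\otimes U_k$ restricts to $T(\CC^3\otimes U_k)\oplus U_k$. Now $\CC^3\otimes U_k$ is spherical for $\sl_3+\sp_{2k}$ only if $k=1$. In that case the first part has the stabilizer $\ft^1$, acting nontrivially on $U_1$. This is line 14. The restriction of $\Delta_7\otimes U_k$ has one more copy of $U_k$, contrary to Lemma~\ref{tests}(d).

For $(F_4,\so_9)$ we have $\Delta_9|_\fp=\Delta_7\oplus P_7\oplus\CC$, which excludes $\Delta_9\otimes U_1$ in the same way. The module $P_9\otimes U_k$ restricts to $(\Delta_7\otimes U_k)\oplus U_k$. By (S3) and Corollary~\ref{rigid}, it is coisotropic exactly when $k\le2$. This is line 16.

\subsection{$B=(\fk+\fk,\fk)$, $\fk\ne\sl_2$}
If $\ff=0$, then $\dim X\le2\rk\fk$, which leaves line 18.

Otherwise $X=A\otimes A'$, with $A$ a self-dual $\fk$-module. If $\dim A\ge5$, then $A$ has three orthogonal parts under a Cartan subalgebra, contrary to Lemma~\ref{tests}(d). If $A=U_2$, the restriction is $T(A'\oplus A')$ with $A'$ orthogonal. The module $A'\oplus A'$ has three independent quadratic $\ff$-invariants, so it is not spherical for $\ff+\ft^2$.

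\subsection{Lines 20--24}
Line 20 has the same restriction as line 16 with $k=2$. Lines 21 and 24 have the same restriction as $U_2\otimes\Delta_7$ in line 10. In lines 22 and 23, each simple ideal of $\fp$ acts on at most two copies of its standard module. This finishes the proof of Proposition~\ref{ext}.\qed

\section{Reduced quadruples}

\begin{prop}\label{red}
A reduced primitive coisotropic quadruple with $e=0$ is of kind \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{prop}

\begin{proof}
If $S=0$, it is of kind (b).

Let $\fg=\fh$. If no irreducible summand is repeated, the representation is saturated. If $X$ is repeated, then $X\oplus X\cong T(X)$ shows that $X$ is both spherical and symplectic. So $X=U_m$ by \cite{Kac}, and $S=U_m\oplus U_m$ by Lemma~\ref{tests}(d).

Now let $S\ne0$ and $\fg\ne\fh$. Since $D$ is primitive, every base component acts nontrivially on $S$. Since $D$ is reduced, (R1), (R4) and Proposition~\ref{base} show that every nontrivial base component is basic or a chain.

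For each chain, enlarge the factor $\ft^1$ of $\fp$ to the diagonal $\sl_2$ containing it, and add to $S$ a summand $T(U_1)$ for the middle ideal of the chain. Call the results $\fp^+$ and $S^+$. By (S2) and Lemma~\ref{step}, $S^+$ is coisotropic for $\fp^+$ together with the torus of $S^+$.

Let $B$ be a basic base component, or a block $\bC_{m,1}$ of a chain. Then $\fp^+$ is contained in the sum of the principal subalgebra of $B$ and the other simple ideals of $\fh$. So Proposition~\ref{ext} and Corollary~\ref{rigid} apply to $B$ and the summands of $S^+$.

\medskip\noindent\emph{Step 1: blocks $\bC_{m,1}$.}
Let $m=1$. No other block involves both ideals $\sl_2$. Because of (R5), some summand of $S$ must involve both. It is $P_4\otimes U_k$, and both ideals are rigid for it. So they act on no other summand of $S^+$, and the block is not part of a chain.

Let $m\ge2$. Because of (R2), $\sp_{2m}$ acts nontrivially on a summand $X$. If it acts on a second one, then both are $U_m$, since it is rigid for every other possible $X$. In that case we have line 22. Otherwise $X$ is in one of lines 8--13.

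We claim that if the ideal $\sl_2$ is named in the last column, then the right side of (R3) or (R4) occurs in $D$. This is clear except for $X=P_5\otimes U_1'$. In that case $\ff=\sl_2$ is rigid, and it remains to see that $\ff$ is an ideal of $\fg$.

If it is not, it belongs to another block $\bC_{m',1}$. We have $m'\ge2$ by the case $m=1$, so $\sp_{2m'}$ acts on a summand $X'\ne X$. The ideal $\sl_2$ of $\fp^+$ which projects onto $\ff$ then acts nontrivially on $X'$ and on both parts of $X=(P_4\otimes U_1')\oplus U_1'$. This contradicts Lemma~\ref{tests}(d) and proves the claim.

Since $D$ is reduced, the ideal $\sl_2$ of our block is therefore rigid, and it acts trivially on $S^+$.

We conclude that there are no chains. Moreover, an ideal $\sl_2$ of $\fh$ which acts nontrivially on $S$ either is an ideal of $\fg$, or belongs to a base component $\bO_4$ acting on a single summand $P_4\otimes U_k$. In particular, whenever a nontrivial base component $B$ acts on a summand $X$, the quadruple $[B,X]$ is an elementary extension.

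\medskip\noindent\emph{Step 2: two nontrivial base components act on one summand $X$.}
Then $X$ appears in lines 1--18 for both of them. There are two possibilities.

The first is $X=T(\CC^4\otimes\CC^4)$, with two copies of $\bO_6$. It fails because $U_2\otimes U_2$ is not spherical.

The second is $X=P_n\otimes U_k$ or $\Delta_8\otimes U_k$, with $k\ge2$. Here one component acts on the orthogonal factor, and the other is $\bA_k$ or $\bC_{k,n'}$. In lines 1, 12 and 16, the principal subalgebra of the first component fixes a nonisotropic vector of $P_n$, so \eqref{dagger} applies. In line 6, $X$ restricts to $\Delta_7\otimes U_k$, and line 10 shows that $k=2$. We obtain line 24. All its ideals are rigid, so it is the whole of $D$.

\medskip\noindent\emph{Step 3: the remaining case.}
Choose a nontrivial base component $B=(\fg_0,\fk)$.

Suppose first that $\fk$ acts on only one summand $X$. The ideals of $\ff$ are then ideals of $\fg$. If $S=X$, we are in lines 1--18. If not, some ideal of $\ff$ acts on a second summand $Y$, and so is not rigid. It cannot be the ideal $\sl_2$ of line 3 or 5, since the right side of (R4) would then occur in $D$. Hence $X=\Delta_8\otimes U_2$. By (S3), $\fr$ projects onto a Cartan subalgebra of $\sp_4$. Proposition~\ref{ext} for the pair $(\sp_4+\sp_4,\sp_4)$ gives $Y=U_2$. This is line 20.

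Suppose next that $\fk$ acts on two summands. By Corollary~\ref{rigid}, each of them must have a nonrigid ideal in $\fk$ which acts on the other. Table~\ref{T1} and Step 1 leave four cases.
\begin{itemize}
\item $B=\bO_6$ and both summands are $T(\CC^4)$. This is line 19.
\item $B=\bO_8$ and each summand is $T(\Delta_8^\pm)$ or $\Delta_8^\pm\otimes U_1$. If one is $T(\Delta_8^\pm)$, its stabilizer is $\sl_3$, and the other fails because $16>14$. If the two summands have the same ideal $\sl_2$, they fail because $32>28$. What remains is line 21.
\item $B=\bO_{12}$ and both summands are half-spin modules. Their sum restricts to $T(\Delta_{11})$, and $\Delta_{11}$ is not spherical.
\item $B=\bA_m$ or $\bC_{m,n}$ and both summands are standard modules. These are lines 22 and 23.
\end{itemize}
In lines 19--23 all ideals are rigid. So there is no further summand, and $D$ is the quadruple of that line.
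\end{proof}

\section{Nilpotent blocks}\label{nilp}

The first part of the next proof overlaps with the lists of orbits in \cite{GW,FU,TWZ}. We include it because our hypotheses are weaker.

\begin{prop}\label{blocks}
Let $(\fg_0,\fk,e)$ be a block of a coisotropic quadruple, with $e$ neither zero nor regular. Then it is $(F_4,\sl_4,\tilde A_1)$, or it appears in Table~\textup{\ref{T2}} or~\textup{\ref{T3}}.
\end{prop}

In the proof, $\fq$, $\fl$ and $N$ refer to $\fg_0$. A reductive subalgebra $\fm\subseteq\fq$ is \emph{admissible} if $(\fg_0,\fm,e,0)$ has corank zero. By \eqref{formula}, this implies
\begin{equation}\label{bound}
\dim\fg_0^e\le2\dim\fm+\rk\fg_0 .
\end{equation}
Let $\bar\fk$ be the projection of $\fh+\fs$ to $\fg_0$. It contains the centre of $\fq$. By Corollary~\ref{mono}, every reductive algebra between $\bar\fk$ and $\fq$ is admissible.

We first find the orbits for which $\fq$ can be admissible. Here $\fp$ denotes the generic stabilizer of $\fq$ on $\fl/\fq$. Sphericality is always decided by the lists of \cite{Kr,Br,Mi}.

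\subsection{Classical algebras}
Write the natural module as $W=\bigoplus_kM_k\otimes\CC^k$, where $m_k=\dim M_k$ is the number of Jordan blocks of size $k$. The eigenspace $W_j$ of $h$ is the sum of the $M_k$ with $k>|j|$ and $k\not\equiv j\pmod2$. By the Clebsch--Gordan formula,
\[
N\cong\bigoplus_{k\text{ odd},\ k'\text{ even}}Z_{kk'}^{\oplus\min(k,k')},
\]
where $Z_{kk'}=T(M_k\otimes M_{k'}^*)$ for $\sl(W)$, and $Z_{kk'}=M_k\otimes M_{k'}$ otherwise. Lemma~\ref{tests}(c) shows that two parts $k,k'$ of opposite parity satisfy
\begin{equation}\label{parity}
\min(k,k')=1\ \text{ for }\sl(W),\qquad\min(k,k')\le2\ \text{ for }\so(W)\text{ and }\sp(W).
\end{equation}

\emph{Let $\fg_0=\sl(W)$.} Then $\fl'=\bigoplus_j\sl(W_j)$. For $j>0$, the image of $\fq$ in $\sl(W_j)+\sl(W_{-j})$ lies in the diagonal. It is spherical only if it is the whole diagonal. So there is at most one size $k>1$ of each parity.

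If $m_k\ge2$, then $\sl(M_k)$ projects nontrivially to $k$ ideals of $\fl$. For $k>1$ this forces either $k=2$, or $k=3$, $m_3=2$, $m_1=0$. With \eqref{parity}, the partition is $k1^a$, $3^2$ or $2^b1^a$. In the last case $N|_\fp$ is a sum of $b$ modules $T(\CC^a)$. So $a\le1$ or $b\le2$, by Lemma~\ref{tests}(d).

\emph{Let $\fg_0=\so(W)$ or $\sp(W)$.} Then $\fl$ is the sum of $\bigoplus_{j>0}\gl(W_j)$ and $\so(W_0)$ or $\sp(W_0)$. For $j>0$, the image of $\fq$ in $\sl(W_j)$ is a sum of orthogonal algebras or a sum of symplectic algebras. It is spherical only if a single $M_k$ contributes. So again there is at most one size $k>1$ of each parity.

Let $k>1$ and $m_k\ge2$. The algebra of $M_k$ embeds in $\lfloor k/2\rfloor$ copies of $\sl(M_k)$ and, for odd $k$, also in the algebra of $W_0$. Sphericality leaves the following possibilities, with $a,b\ge0$:
\[
\begin{array}{c|l|l}
&\text{odd parts}&\text{even parts}\\\hline
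\so&1^a,\ k1^a,\ 3^2&2^{2b},\ 4^2,\ 6^2\\
\sp&1^{2a},\ 3^21^{2a},\ 5^21^{2a},\ 3^4&2^b,\ k
\end{array}
\]
It remains to consider partitions in which both parities occur.

For $\so(W)$, the even parts $4^2$ and $6^2$ can be combined only with $1^a$, by \eqref{parity}. For $6^2$, the projection of $\fp$ to $\sp(M_6)$ is zero, so $a=0$ by Lemma~\ref{tests}(c). If $2^{2b}$ is combined with $3^2$, or with $k1^a$ where $a>0$, then $N|_\fp$ contains three orthogonal copies of $M_2$. If it is combined with $1^a$, then $N|_\fp$ is a sum of $b$ modules $U_1\otimes P_a$. Lemma~\ref{tests}(d) leaves $k2^{2b}$, and $2^{2b}1^a$ with $a\le2$ or $b\le2$.

For $\sp(W)$, suppose there is an odd part $k>1$. By \eqref{parity} the even parts are $2^b$, and $N$ contains two copies of $M_k\otimes M_2$. On these, $\fp$ acts through a torus, which contradicts Lemma~\ref{tests}(c). So the odd parts are $1^{2a}$. For $2^b1^{2a}$ we have $N|_\fp=U_a^{\oplus b}$, and hence $b\le2$.

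We have obtained the partitions of Table~\ref{T2}.

\subsection{Exceptional algebras}
The dimension of $\fg_0^e$, the type of $\fq$ and the weighted Dynkin diagram are tabulated in \cite[\S13.1]{Ca}. For the $\fq$-module structure see \cite{LT}. The nonzero, nonregular orbits satisfying \eqref{bound} with $\fm=\fq$ are those of Table~\ref{T3}, the orbit $\tilde A_1$ of $F_4$, and the following five:
\[
\begin{array}{c|ccccc}
&E_6,\ A_2&E_7,\ A_2&E_8,\ A_2&E_7,\ (A_3+A_1)''&E_8,\ D_5\\\hline
(\fl',\fq)&(\sl_6,\sl_3^2)&(\so_{12},\sl_6)&(E_7,E_6)&(\so_{10},\so_7)&(\so_{10},\so_7)
\end{array}
\]
In none of these five is $\fq$ spherical in $\fl$.

\subsection{The subalgebra $\bar\fk$}
Assume $\bar\fk\ne\fq$.

Suppose that $\bar\fk$ projects onto every simple ideal of $\fq$. Then $\fq$ has two isomorphic simple ideals, and $\bar\fk$ has codimension at least $3$. Isomorphic ideals occur for the following orbits:
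\begin{itemize}
\item $2^21^2$ in type $\sl$;
\item $k1^4$, $2^21^3$, $2^21^4$, $2^41^4$, $2^41^5$, $4^21^3$ and $4^21^4$ in type $\so$;
\item $3^21^2$ and $5^21^2$ in type $\sp$, and $B_2$ in $F_4$.
\end{itemize}
In each case $2\dim\fq+\rk\fg_0-\dim\fg_0^e\le4$. This contradicts \eqref{bound} for $\bar\fk$.

So $\bar\fk$ has a proper projection $\fm_1$ to some simple ideal $\fq_1$. The sum $\fm$ of $\fm_1$ and the other ideals of $\fq$ is admissible.

\emph{Case 1: $\fq_1$ is not an ideal of $\fl$.} Compare the pairs $(\fl',\fq)$ with the lists of spherical pairs. The only possible smaller spherical subalgebras are $\sp_a+\ft^1\subseteq\gl_a\subseteq\sl_{a+1}$ and, for the pairs $\bO_a$,
\[
\gl_{a/2}\subseteq\so_a,\qquad G_2\subseteq\so_7,\qquad\spin_7\subseteq\so_8.
\]
For the partitions $k1^a$ these are in Table~\ref{T2}.

The other orbits concerned are $B_2$ and $\tilde A_1$ in $F_4$, $2A_1$ in $E_6$, and $A_3$ in $E_7$. They have $a=4,6,7,7$, and $\so_a$ acts faithfully on $N$. The generic stabilizer of $\fm$ on $\fl/\fm$ projects to $0$ or $\sl_2$ in $\so_a$, and has a nonabelian centralizer there. Lemma~\ref{tests}(c) excludes them.

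\emph{Case 2: $\fq_1$ is an ideal of $\fl$.} Then $\fq_1$ acts nontrivially on $N$, and it is classical or $E_7$. The subalgebra $\fm_1$ is spherical in $\fq_1$. By Lemma~\ref{tests}(c), its generic stabilizer on $\fq_1/\fm_1$ has an abelian centralizer in $\fq_1$.

Let $\fs_1$ be a Cartan subalgebra of the centralizer of $\fm_1'$ in $\fq_1$, containing the centre of $\fm_1$. The generic stabilizer commutes with $\fs_1$ and with a generic vector of $(\fm_1'+\fs_1)^\perp$. If $\fs_1\ne0$, these do not commute with each other. So $\fs_1=0$. The proof of Proposition~\ref{base} now shows that $(\fq_1,\fm_1)$ is basic.

We test the restriction of $N$ with Proposition~\ref{ext} and Lemma~\ref{tests}.
\begin{itemize}
\item $\sp_a\subseteq\sl_a$. Of the modules $T(\CC^a)$, $T(\CC^2\otimes\CC^a)$ and $\bigwedge^3\CC^6=\Lambda\oplus U_3$, only the first is allowed.
\item $\sp_{2m}+\sp_{2n}\subseteq\sp_{2a}$. The module $U_a$ is allowed. The module $U_a\oplus U_a$ contradicts Lemma~\ref{tests}(d), and $\Lambda$ fails because $14>8$.
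\item $\fm_1\subseteq\so_a$, with $N=U_b\otimes P_a$. If $\fm_1\subseteq\so_{a-1}$, the generic stabilizer fixes a nondegenerate plane of $P_a$ pointwise, contrary to Lemma~\ref{tests}(a),(d). There remain $G_2\subseteq\so_7$ and $\spin_7\subseteq\so_8$, both with $b=1$. For $4^21^7$, the algebra $G_2$ fails because $14>12$.
\item $\so_{11}\subseteq\so_{12}$, with $N=\Delta_{12}$. This is in Table~\ref{T3}.
\end{itemize}

In each surviving case, $\fq$ has at most one further simple ideal. If there is one, it is $\sl_2$, it is not isomorphic to an ideal of $\fm_1$, and $\bar\fk$ projects onto it. (For $k1^4$, note that a torus is not spherical in $\so_5$.) Hence $\bar\fk=\fm$. This proves Proposition~\ref{blocks}.\qed

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We have seen that (a)--(d) are coisotropic and that the rules preserve the corank. Let $D$ be reduced, primitive and coisotropic. If $e=0$, Proposition~\ref{red} applies.

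Otherwise, take a block on which $e$ is nonzero. Because of (R6), it is not in Table~\ref{T2} or~\ref{T3}. If its nilpotent element is regular, then $\fh$ projects trivially to it, and it is the whole of $D$.

By Proposition~\ref{blocks}, the only other possibility is $(F_4,\sl_4,\tilde A_1)$. Suppose that $\sl_4$ projects nontrivially to a second block. Then $(\fl',\fh)$ has the component $(\so_7+\so_6,\so_6)$, whose principal subalgebra is zero. As $\sl_4$ acts nontrivially on $N$, this contradicts Lemma~\ref{tests}(c).

So $\sp_4$ is an ideal of the generic stabilizer on $\fl/\fh$. It acts on the two parts $U_2\oplus U_2$ of $N$. By Lemma~\ref{tests}(d) it acts trivially on $S$, and then so does $\sl_4$. Hence $D=(F_4,\sl_4,\tilde A_1,0)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{tori}]
We may assume that $D$ is primitive. Let $G$ be simply connected with Lie algebra $\fg$, and let $H\subseteq G$ be the connected subgroup with Lie algebra $\fh$. It suffices to show that $S$ integrates to $H$, because we can then multiply both groups by a torus with Lie algebra $\ft_D$.

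Let $S\ne0$. Then $D$ comes from a primitive quadruple of kind (a) or (c). In these, the projection of $H$ to every simple factor of $G$ is simply connected. The rules preserve this property. For (R2)--(R5) this is seen from the new blocks. For (R1) and (R6) it holds because a Levi subgroup of a simply connected group has a simply connected derived group.

Thus $H$ is a product of diagonally embedded simply connected groups, and $S$ integrates to it.
\end{proof}

\clearpage

\begin{table}[htbp]
\caption{The quadruples $[B,S]$. Here $m\ge2$, $k,n\ge1$ and $p\ge3$, unless stated otherwise. In lines 10--12, $B$ acts on the first tensor factor only. For $\bC_{m,n}$ with $n>m$, the factor $\sp_{2n-2m}$ of $\fr$ is omitted.}\label{T1}
\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l|l|l}
&B&S&\fr&\text{nonrigid ideals}\\\hline
1&\bO_n,\ n\ge4&P_n\otimes U_k&\so_{n-2k-1}+\sp_{2k-n}&\\
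2&\bO_6&T(\CC^4)&\gl_2&\so_6\\
3&\bO_6&T(\CC^4\otimes\CC^k),\ k\ge2&\ft^1\ (k=2),\ \gl_{k-4}\ (k\ge3)&\sl_2\text{ if }k=2\\
4&\bO_n,\ n=7,8,10&T(\Delta_n)&\sl_2,\ \sl_3,\ \sl_3&\so_8\\
5&\bO_n,\ n=7,8,9&\Delta_n\otimes U_1&\gl_2,\ \gl_3,\ \sl_2&\so_8;\ \sl_2\text{ if }n\le8\\
6&\bO_8&\Delta_8\otimes U_k,\ k\ge2&\ft^2\ (k=2),\ \sp_{2k-8}\ (k\ge3)&\sp_4\text{ if }k=2\\
7&\bO_n,\ n=11,12,13&\Delta_n&\sl_4,\ \sl_5,\ \sl_2^2&\so_{12}\\\hline
8&\bA_m,\ \bC_{m,n}&U_m&\sum\sp_{2m_i-1}&\text{all}\\
9&\bA_m,\ \bC_{m,n}&T(U_m)&\ft^1+\sum\sp_{2m_i-2}&\sp_{2n}\text{ if }n=1\\
10&\bA_2,\ \bC_{2,n}&U_2\otimes P_p;\ \ U_2\otimes\Delta_7&\so_{p-4};\ \ 0&\\
11&\bC_{m,1},\ m\ge3&U_m\otimes P_p,\ p=3,4&\sp_{2m-2-p}&\\
12&\bC_{2,n}&P_5\otimes U_k&\so_{4-2k}+\sp_{2k-5}&\sp_{2n}\text{ if }n=k=1\\
13&\bC_{3,1}&\Lambda&\ft^1&\sl_2\\\hline
14&(\so_7,G_2),\ (\so_9,\spin_7)&P_7\otimes U_1&0&\\
15&(G_2,\sl_3)&T(\CC^3)&0&\\
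16&(F_4,\so_9)&P_9\otimes U_k,\ k=1,2&\sl_3,\ 0&\\
17&(\sl_n+\sl_n,\sl_n),\ n\ge3&T(\CC^n)&0&\\
18&(\sp_{2m}+\sp_{2m},\sp_{2m})&U_m&0&\\\hline
19&\bO_6&T(\CC^4)\oplus T(\CC^4)&0&\\
20&\bO_8&(\Delta_8\otimes U_2)\oplus U_2&0&\\
21&\bO_8&(\Delta_8^+\otimes U_1)\oplus(\Delta_8^\pm\otimes U_1')&0&\\
22&\bA_m,\ \bC_{m,n}&U_m\oplus U_m&\sum\sp_{2m_i-2}&\\
23&\bC_{m,n},\ m\ge n\ge2&U_m\oplus U_n'&\sp_{2m-2n-1}&\\
24&\bO_8+\bA_2,\ \bO_8+\bC_{2,n}&\Delta_8\otimes U_2&0&\\\hline
\end{array}
\]
A primed module belongs to a different simple ideal from the unprimed one.
\end{table}

\begin{table}[htbp]
\caption{Rule (R6) for classical algebras. The partition is neither zero nor regular, and $\dim W\ge7$ in type $\so$. The first choice of $\fk$ in each line is $\fq'$. A factor $\so_2$ is to be omitted from $\fl'$ and $\fk$, and $U_b\otimes P_2$ means $T(U_b)$. In the line marked $*$, an ideal $\sl_2$ to which $\fk$ projects trivially has been dropped from $\fl'$.}\label{T2}
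\small
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l|l}
\fg_0&e&\fl'&\fk&N\\\hline
\sl&k1^a,\ k\text{ odd}&\sl_{a+1}&\sl_a;\ \ \sp_a\ (a\text{ even})&0\\
&k1^a,\ k\text{ even}&\sl_a&\sl_a;\ \ \sp_a\ (a\text{ even})&T(\CC^a)\\
&2^b1^a,\ a\le1\text{ or }b=2&\sl_b^2+\sl_a&\sl_b+\sl_a&T(\CC^b\otimes\CC^a)\\
&3^2&\sl_2^3&\sl_2&0\\\hline
\so&k1^a,\ k\text{ odd}&\so_{a+1}&\so_a;\ \ \sl_{a/2}\ (a\text{ even});&0\\
&&&G_2\ (a=7);\ \ \spin_7\ (a=8)&\\
&2^{2b}1^a,\ a\le2\text{ or }b\le2&\sl_{2b}+\so_a&\sp_{2b}+\so_a;&U_b\otimes P_a\\
&&&\sl_2+G_2\ (b=1,\ a=7);&\\
&&&\sl_2+\spin_7\ (b=1,\ a=8)&\\
&k2^{2b},\ k\ge3\text{ odd}&\sl_{2b}&\sp_{2b}&U_b\oplus U_b\\
&4^21^a&\sl_2^2+\so_a&\sl_2+\so_a;\ \ \sl_2+\spin_7\ (a=8)&U_1\otimes P_a\\
&6^2&\sl_2^3&\sl_2&0\\\hline
\sp&k1^{2a},\ k\text{ even}&\sp_{2a}&\sp_{2a};\ \ \sp_{2j}+\sp_{2a-2j}&U_a\\
&2^b&\sl_b&\so_b&0\\
&2^21^{2a},\ a\ge1\quad*&\sp_{2a}&\sp_{2a}&U_a\oplus U_a\\
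&3^21^{2a}&\sp_{2a+2}+\sl_2&\sp_{2a}+\sl_2&0\\
&5^21^{2a}&\sp_{2a+2}+\sl_2^2&\sp_{2a}+\sl_2&0\\
&3^4&\sp_4+\sl_4&\sp_4&0\\\hline
\end{array}
\]
\end{table}

\begin{table}[htbp]
\caption{Rule (R6) for exceptional algebras. Orbits are given by their Bala--Carter labels.}\label{T3}
\small
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}[t]{c|l|l|l|l}
\fg_0&e&\fl'&\fk&N\\\hline
G_2&A_1&\sl_2&\sl_2&S^3U_1\\
&\tilde A_1&\sl_2&\sl_2&U_1\\\hline
F_4&A_1&\sp_6&\sp_6&\Lambda\\
&\tilde A_2&\so_7&G_2&0\\
&B_2&\sp_4&\sl_2^2&U_1\oplus U_1'\\
&B_3&\sl_3&\so_3&0\\
&C_3&\sl_2&\sl_2&U_1\oplus U_1\\\hline
E_6&A_1&\sl_6&\sl_6&\bigwedge^3\CC^6\\
&2A_1&\so_8&\so_7&T(\Delta_7)\\
&2A_2&\so_8&G_2&0\\
&A_3&\sl_4&\sp_4&T(U_2)\\
&D_4&\sl_3^2&\sl_3&0\\\hline
\end{array}
\quad
\begin{array}[t]{c|l|l|l|l}
\fg_0&e&\fl'&\fk&N\\\hline
E_7&A_1&\so_{12}&\so_{12};\ \so_{11}&\Delta_{12}\\
&2A_1&\so_{10}+\sl_2&\so_9+\sl_2&\Delta_9\otimes U_1\\
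&(3A_1)''&E_6&F_4&0\\
&A_3&\so_8+\sl_2&\so_7+\sl_2&\Delta_7\otimes U_1\\
&D_4&\sl_6&\sp_6&0\\
&(A_5)''&\so_8&G_2&0\\
&E_6&\sl_2^3&\sl_2&0\\\hline
E_8&A_1&E_7&E_7&\CC^{56}\\
&2A_1&\so_{14}&\so_{13}&\Delta_{13}\\
&A_3&\so_{12}&\so_{11}&\Delta_{11}\\
&D_4&E_6&F_4&0\\
&E_6&\so_8&G_2&0\\\hline
\end{array}
\]
\end{table}

\clearpage

\end{document}
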